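\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,cmll}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\se}{\mathsf e}
\newcommand{\sll}{\mathsf l}
\newcommand{\sr}{\mathsf r}
\newcommand{\spp}{\mathsf p}
\newcommand{\sn}{\mathsf n}
\newcommand{\Dm}{\mathfrak D}
\newcommand{\Rl}{\mathcal R}

\begin{document}
\begin{frontmatter}
\title{An exact criterion for polynomial time in stratified proof-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Perrinel bounds cut-elimination in linear logic proof-nets by a polynomial under three criteria: stratification, dependence control and nesting. The degree also depends on the depth of the net, and the criteria are only sufficient. We replace dependence control, nesting and depth by one relation, which records that a box comes to contain several copies of another. Its height bounds the longest reduction both from above and from below. For untyped proof-nets with a bounded number of strata, this gives necessary and sufficient conditions for polynomial and for quasi-polynomial time.

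The simplest form of the relation asks for two copies only. Its height is bounded under Perrinel's criteria, and also on every quantifier-free program on binary words whose reductions have polynomial length.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\paragraph{Motivations for an exact criterion}
Light linear logic~\cite{lll}, soft linear logic~\cite{sll} and linear logic by levels~\cite{levels} guarantee polynomial time by restricting the exponential rules. Each of them also rejects many harmless programs. To know how far such restrictions can be relaxed, one has to identify the behaviour which actually causes long reductions.

\paragraph{Paths-based criteria}
Perrinel~\cite{perrinel} uses context semantics~\cite{dallago} to define three relations on the boxes of a proof-net $G$: stratification, dependence control and nesting. Suppose that they are acyclic, with chains of at most $S$, $D$ and $N$ boxes, and that $G$ normalizes. His Corollary~42 bounds the length $T(G)$ of the longest reduction by a polynomial in the size of $G$, of stated degree $D^S(1+\partial)^{(N+1)(S+1)}$, where $\partial$ is the depth of $G$.

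These parameters can be large in the absence of any duplication. Take $n$ boxes, each around one axiom, and cut each against a digging node below the auxiliary door of the next. Then $S=1$ and $N=n$, although nothing is ever copied.

\paragraph{Our approach}
We keep stratification alone. It lets us normalize $G$ in $S$ \emph{rounds}, each with linearly many exponential steps. Two boxes $B,C$ form a \emph{spindle of width $w$} if, during a round, $C$ gathers $w$ copies of the contents of $B$ before being copied itself. Let $K_w$ be the greatest number of consecutive spindles of width $w$ in a round. We prove the following.
\begin{itemize}
\item For every stratified untyped proof-net of size $x$ and every $w\ge2$,
\[ w^{K_w}/x-1\ \le\ T(G)\ \le\ 3\,(wx)^{(3K_w+8)^S} \]
(Theorem~\ref{main}). Normalization is not assumed, and $D$, $N$ and $\partial$ do not appear. In the example above, $K_2=0$.
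\item Hence, for bounded $S$, time is polynomial \emph{if and only if} $K_{x+1}$ is bounded, and quasi-polynomial if and only if $K_2$ is polylogarithmic (Corollary~\ref{exact}).
\item Perrinel's criteria bound $K_2$ independently of the size (Theorem~\ref{compare}).
\item A quantifier-free program on binary words is polynomial if and only if $K_2$ is bounded on its inputs (Theorem~\ref{propo}).
\end{itemize}
The gain lies in the hypotheses and in the converses. On the nets satisfying all three of Perrinel's criteria, we do not recover the degree stated in~\cite{perrinel}.

\paragraph{Previous criteria and related work}
The word ``spindle'', and the idea that chains of spindles are what must be excluded, come from Roversi and Vercelli's study of the systems $MS$~\cite{rv}. Perrinel's thesis~\cite{thesis} develops further sufficient criteria. We do not compare their definitions with ours, but on nets with boundedly many strata every sufficient criterion implies that of Corollary~\ref{exact}. Counting paths through repeated reconvergence is familiar from the ambiguity of automata and the growth of transducers~\cite{ws,gln}.

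Reduction by rounds goes back to~\cite{lll}. We pass from one strategy to all strategies by the method of Nederpelt and Klop~\cite{klop}. Section~\ref{sec:prop} uses Girard's experiments~\cite{ll}. There, Lemma~\ref{credits} adapts the flags and markers of Parys~\cite{parys}, and Lemma~\ref{realize} is a variant of Ehrhard's collapse theorem~\cite{ehrhard}, proved with families of sets in the style of~\cite{hyvernat}.

\section{Linear Logic and Context Semantics}
\subsection{Linear Logic}
We use the untyped proof-nets of~\cite{perrinel}. They are built from axioms by the following rules: join two nets by a cut or a $\otimes$; join two conclusions of one net by a $\parr$ or a contraction $?C$; put a $\forall$, an $\exists$, a dereliction $?D$ or a digging $?N$ below a conclusion; add a weakening $?W$; enclose a net in a box, with a principal door $!P$ below one conclusion and auxiliary doors $?P$ below the others. Doors belong to their box, and their order is irrelevant. The conclusion of the principal door of $B$ is $\sigma(B)$. The \emph{$?$-nodes} are $?D,?C,?N,?P$. The size $|G|$ is the number of nodes.

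The axiom, $\otimes/\parr$ and $\forall/\exists$ steps are \emph{linear}. An \emph{exponential} step \emph{fires} a box $E$ such that $\sigma(E)$ is cut against a $?$-node, which it \emph{consumes}.
\begin{itemize}
\item \emph{Opening} ($?D$): the border of $E$ disappears and its auxiliary doors become $?D$ nodes.
\item \emph{Duplication} ($?C$): two copies $E_l,E_r$ are cut against the premises, and their auxiliary doors are joined by new $?C$ nodes.
\item \emph{Digging} ($?N$): $E$ is wrapped in a new box, a \emph{layer}, which is cut against the premise. A new $?N$ is put below each of its auxiliary doors.
\item \emph{Merging} ($?P$): the cut and the contents of $E$ move into the box of the consumed door, the \emph{receiver}, which inherits the auxiliary doors of $E$.
\end{itemize}
An \emph{erasing} step replaces a box cut against $?W$ by weakenings. Proof-nets are stable under all these steps~\cite[Lemma~2]{perrinel}, and $T(G)$ counts all of them. Elsewhere, ``step'' and ``normal form'' exclude erasing unless stated otherwise.

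After a step, every node other than a cut has an \emph{ancestor}, of which it is a \emph{residue}. The ancestor of a new node is the door of $E$ to which it corresponds. Boxes follow their principal doors. A \emph{location} is the top level or the immediate interior of a box. A \emph{pebble} is an object without edges, which is moved and copied with its location. We use two elementary facts.
\begin{itemize}
\item[(O)] The nodes can be totally ordered so that the doors of a box come right after its contents and, for each exponential redex, the cut follows the nodes of its box and precedes the nodes above its other premise. Indeed, list the nodes along a construction of the net, putting each cut between its two subnets, the side of the box first.
\item[(P)] If an object $b$ is in the location of an object $a$ or deeper, then after any reduction each copy of $a$ has its own copy of $b$ in its location or deeper. Indeed, a fired box containing $a$ contains $b$.
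\end{itemize}

\subsection{Definition of Context Semantics}
\emph{Signatures} are the terms $t::=\se\mid\sll(t)\mid\sr(t)\mid\spp(t)\mid\sn(t,t)$. A signature is \emph{standard} if it has no $\spp$, and \emph{quasi-standard} if $\spp$ occurs only on its leftmost branch. A \emph{context} consists of an edge with a direction, a \emph{potential} (one signature per box around the edge, outermost first), and a nonempty stack of symbols, the \emph{trace}, whose top is written on the right.

A context crosses axioms and cuts unchanged. Going down, it pushes $\otimes_l,\otimes_r,\parr_l,\parr_r,\forall$ or $\exists$ at the corresponding premise, and $?_\se$ at $?D$. At $?C$, a top $?_t$ becomes $?_{\sll(t)}$ or $?_{\sr(t)}$. At $?N$, a top $?_t.?_u$ becomes $?_{\sn(t,u)}$, and the trace $[?_u]$ becomes $[?_{\spp(u)}]$. At a principal or auxiliary door, the last signature $t$ of the potential is removed and $!_t$ or $?_t$ is pushed. Upward moves are the downward moves read backwards, with the symbols dualized. Finally, a context going up to an auxiliary door of $B$ with trace $[!_t]$ \emph{jumps} to $\sigma(B)$, downwards. A sequence of moves is a \emph{path}.

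A \emph{state} $(B,P,t)$ is the context going down $\sigma(B)$ with standard potential $P$ and trace $[!_t]$, where $t$ is quasi-standard. The relations of~\cite{perrinel} are as follows.
\begin{itemize}
\item $B\twoheadrightarrow C$ if a path without jumps leads from a state of $B$ to a context going up $\sigma(C)$.
\item $B\succ_d C$ if paths from states $(B,P,t)$ and $(B,P,t')$ reach two distinct auxiliary doors of $C$ from below, with trace $[!_\se]$.
\item $B\succ_n C$ if a path leads from some $(B,P,t)$ with $t$ non-standard to some $(C,Q,\se)$.
\end{itemize}
The moves other than jumps are injective, and a state can only be reached by a jump. The bottom signature of the trace changes only by losing its root. Therefore:
\begin{itemize}
\item[(B)] The final bottom signature of a path from a state can be replaced at will, by changing only the initial one.
\end{itemize}

\begin{definition}
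A context going up to a node \emph{hits} it if the node is an axiom, or if it is a $\otimes,\parr,\forall,\exists$ or $?$-node and the top symbol is of the dual kind. A \emph{probe} of $B$ is a path without jumps from a state of $B$ to a hit. It \emph{enters} $C$ if it crosses the principal door of $C$ upwards. Two paths \emph{fork} if they reach a common state by jumps from distinct doors and coincide afterwards.
\end{definition}

Let $G\to H$ be a step. A state $a$ of $H$ gives a state $\pi a$ of the ancestor box, in which only the signature for the fired box $E$, if there is one, needs a definition. A signature $u$ for $E_l$ or $E_r$ becomes $\sll(u)$ or $\sr(u)$. Signatures $u$ for the layer and $t$ for the box inside become $\sn(t,u)$; in a state of the layer itself, $u$ becomes $\spp(u)$. An opened box gets $\se$, and a merged box gets the signature of the receiver.

\begin{lemma}\label{lift}
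\begin{enumerate}
\item If a probe from $a$ hits $n$, then a probe from $\pi a$ hits the ancestor of $n$ and enters the ancestors of all the boxes entered.
\item A path between states $a,b$ yields a path from $\pi a$ to $\pi b$. Its states are the images of the former ones, together with a state of $E$ for each jump from a door inherited from a merged box $E$. Forks are preserved.
\end{enumerate}
\end{lemma}
\begin{proof}
On the edges inherited from $G$, rewrite potentials as above and keep traces. We examine the passages through the rewritten part. For a linear step, the path in $G$ pushes and pops one symbol, or crosses an axiom. For a duplication, leaving $E_l$ towards a premise of the consumed node pushes $!_u$; in $G$ we push $!_{\sll(u)}$ and remove $\sll$. Leaving through an auxiliary door and the new $?C$ pushes $?_{\sll(u)}$, as in $G$. For a digging, these two passages push $!_t.!_u$ and $?_{\sn(t,u)}$ in both nets. For an opening or a merging, the first passage keeps the trace and the second pushes the same symbol in both nets. The reverse passages are dual.

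A probe starting from a residue of $E$ reaches the premise of the consumed node with the same trace as the path from $\pi a$. A probe can end within a passage only at a residue of an auxiliary door of $E$, with some $!$ on top. Its translation then hits that door. This proves~1.

For 2, cut the path at its jumps. Each piece is a probe reaching an auxiliary door with a trace of length one, and so is its translation. The latter jumps to the image of the next state, unless the door was inherited from a merged $E$. In that case it jumps to $E$, crosses the cut and jumps again. Distinct doors of a box have distinct ancestors, none of which is the consumed door, so forks are preserved.
\end{proof}

\subsection{A weight theorem}
We annotate nets as follows. Every box has a weight $\omega$, initially $1$. A linear step leaves one \emph{mark} in its location. A merging adds the weight of the fired box to that of the receiver. Every other exponential step leaves $\omega(E)$ marks in the location of the cut, and copies and layers get weight $\omega(E)$. Marks move like pebbles. The \emph{mass} $\|H\|$ is the number of nodes and marks plus the sum of the weights.

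\begin{theorem}\label{weight}
If $G$ reduces to an annotated normal form $G'$, then $G'$ is unique, even in the presence of pebbles. Moreover $3\|G'\|$ bounds $T(G)$ and the size of every reduct of $G$, erasing allowed.
\end{theorem}
\begin{proof}
Let $\mu$ be the number of marks plus $\sum_B(\omega(B)-1)$. Every step increases $\mu$.

Annotated reduction is locally confluent. Overlapping axiom steps give the same net. A redex inside a fired box can be reduced in its copies. Two boxes cannot merge into each other, by (O). The only remaining overlap is a box $B$ merging into a box $C$ which can be fired. Merging and then firing $C$ has the same result as firing $C$, firing $B$ in the same way, and merging what is left of $B$. If $C$ is not itself merged, both orders leave $\omega(B)+\omega(C)$ marks outside, and give this weight to each resulting box. If it is, the weights just add up.

Suppose $H\to^*G'$. We show by induction on $\mu(G')-\mu(H)$ that every reduct of $H$ reduces to $G'$. If $H\to H_1\to^*G'$ and $H\to H_2$, then $H_1$ and $H_2$ have a common reduct, which reduces to $G'$ by induction. So $H_2\to^*G'$, and the induction hypothesis applies to $H_2$. Hence $G'$ is unique and reductions have length at most $\mu(G')$. A step lowers the size by at most $2$, so reducts have size at most $|G'|+2\mu(G')\le2\|G'\|$.

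An erasing step followed by a non-erasing one can be replaced by that non-erasing step followed by one or two erasing steps. So erasing can be postponed without shortening a reduction or changing its result. Each erasing step decreases the size.
\end{proof}

\section{Stratification and rounds}
A \emph{stratification} of $G$ with $S$ strata is a map $s$ from boxes to $\{1,\dots,S\}$ such that $B\twoheadrightarrow C$ implies $s(B)>s(C)$. One exists exactly when $\twoheadrightarrow$ is acyclic with chains of at most $S$ boxes. Residues inherit strata. We treat the strata in increasing order, and fire a box only when the current stratum has nothing left to do inside it. Thus pending work is never copied.

A box is \emph{dead} if it has no probe. By Lemma~\ref{lift}, residues of dead boxes are dead, and in every reduct a probe only enters boxes of lower strata.

\begin{lemma}\label{entered}
No probe enters a dead box.
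\end{lemma}
\begin{proof}
Reverse and dualize the part of the probe before it enters $C$. This path starts down $\sigma(C)$ with a trace $U.!_t$, where $U$ is nonempty, and ends with a trace of length one. So the symbol $!_t$ is eventually removed or rewritten, which requires hitting a $?$-node. Until then $U$ is not inspected. Deleting $U$ gives a probe of $C$.
\end{proof}

\begin{definition}
Let $H$ be a reduct without linear redex, in which the boxes of strata below $i$ are dead. In \emph{round $i$}, the \emph{red} boxes are those of stratum $i$, those fired during the round, and their residues. A \emph{target} is a node hit by a probe of a red box. An exponential redex is \emph{active} if such a probe crosses its cut. As long as there is an active redex, the round reduces one whose box contains no target, and then performs linear steps until none is left.
\end{definition}

A node or box of $H$ is \emph{intact} as long as it has not been part of a fired box.

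\begin{lemma}\label{round}
\begin{enumerate}
\item The round never gets stuck, and targets are always intact.
\item It has at most $|H|$ exponential steps. In each, the boxes around the cut and the receiver, if any, are intact.
\item If a fired box was not yet red, the principal edge of a red box leads straight down to its principal door.
\item At the end, all red boxes are dead.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain the invariant that red probes enter no box and that targets are intact. It holds initially by Lemma~\ref{entered}. Under the invariant, a red probe hits a node right after each cut it crosses. Unless one side of the cut is an axiom, the top symbol is of the kind of the node it has just left. So the cut is a linear or an active redex. Since every probe crosses a cut, this gives~4.

Suppose there is no linear redex, and let $c$ be the least active redex for (O). If its box contained a target $n$, let $c'$ be the last cut crossed by a red probe before hitting $n$. Then $c'$ is active and $n$ is above its $?$-side. So $c'<n<c$, a contradiction. Thus a suitable redex exists.

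Let $E$ be the box about to be fired, and suppose it is not red. A red probe goes down $\sigma(E)$. It enters no box and hits nothing in $E$, so it starts inside $E$ and goes straight down. This proves~3. Such a descent is possible for all values of the signatures. So for all standard $Q,t'$, a path from a red state reaches $\sigma(E)$ with potential $Q$ and a trace $U.!_{t'}$. Given a probe from $(E,Q,t)$, obtain $t'$ from $t$ by replacing each $\spp(u)$ by $\sn(\se,u)$. The red path then follows the edges of the probe, with the same hits. So making $E$ red preserves the invariant and creates no target.

By Lemma~\ref{lift}, the step itself preserves the invariant: the ancestor of a target is a target, so it lies outside $E$. The same holds for linear steps. Finally, each exponential step consumes a target, hence a node of $H$, and every box containing an intact node is intact. This gives~2.
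\end{proof}

A \emph{stratified normalization} of $G$ performs linear steps until none is left, then rounds $1,\dots,S$. A box cut against a $?$-node has a probe, so the result is a normal form. Our statements hold for all the choices made along the way.

\section{A criterion for polynomial time}
\subsection{Spindles}
A box $C$ may gather copies of a box $B$ in three ways. The copies may come through several doors, or $B$ may come through one door and be duplicated inside, or $B$ may be inside from the start. In~\cite{perrinel} these are controlled by $D$, $N$ and $\partial$. We record only their common outcome.

Consider a round starting from $H$, and put a pebble in each location of $H$. For boxes $B,C$ of $H$, let $\nu(B,C)$ be the number of copies of the pebble of $B$ inside $C$, at any depth, at the last moment of the round when $C$ is intact. Let $\nu(B,\top)$ be their total number at the end. By (P),
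\begin{equation}\label{super}
\nu(A,C)\ \ge\ \nu(A,B)\,\nu(B,C).
\end{equation}

\begin{definition}
Let $w\ge2$. We write $B\Rightarrow_w C$ if $\nu(B,C)\ge w$. The \emph{spindle height} $K_w$ of a stratified normalization is the greatest $k$ such that some round has boxes $B_0\Rightarrow_w\dots\Rightarrow_w B_k$, and is $0$ if there is no box.
\end{definition}

\begin{lemma}\label{count}
A round from a net of size $x$ ends with at most $x^2(wx^2)^{K_w+1}$ pebbles.
\end{lemma}
\begin{proof}
By Lemma~\ref{round}, only intact boxes gain pebbles. So a fired box whose ancestor in $H$ is $A$ contains $\nu(B,A)$ copies of the pebble of $B$. Draw a multigraph on the boxes of $H$ and $\top$. A merging of such a box gives an arc from $A$ to the receiver. A duplication gives arcs from $A$ to $\top$ and to each box around the cut. There are at most $x^2$ arcs. There is no cycle, because the head of an arc stays intact longer than its tail. We have
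\[ \nu(B,C)=[B\subseteq C]+\sum_{A\to C}\nu(B,A). \]
Thus $\nu(B,C)$ is the number of paths to $C$ from the vertices $A\supseteq B$. In particular, $w$ paths from $A$ to a box $C$ imply $A\Rightarrow_wC$.

Given a path from a box $C_0$ to $\top$, let $C_{j+1}$ be its first vertex which is $\top$ or is reached from $C_j$ by at least $w$ paths. This cuts the path into at most $K_w+1$ segments. Given its start, a segment is determined by its last arc and by one of fewer than $w$ paths to the tail of that arc. So there are at most $(wx^2)^{K_w+1}$ paths from $C_0$ to $\top$. We sum over $B$ and $C_0$.
\end{proof}

\begin{lemma}\label{mass}
If a round leads from $H$ to $H'$ and $y\ge\max(w,\|H\|)$, then $\|H'\|\le y^{3K_w+8}$.
\end{lemma}
\begin{proof}
We may assume that the round is not empty, so that $y\ge5$. Call \emph{items} the nodes, the marks and the units of weight, the latter being located inside their box. Let $\Pi\le y^{3K_w+5}$ be the final number of pebbles. Linear steps, openings and mergings only delete items or turn them into other items. The items of $H$ travel with pebbles, so they account for at most $y\Pi$ final items.

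Suppose that a duplicated or dug box has $d$ doors, weight $\omega$ and $p$ pebbles. Each door has its own conclusion of an axiom or weakening above it, and no step creates such nodes. By induction on the round, $\omega$ is at most the number of copies of weight units of $H$ in the box. So $d+\omega\le2yp$. Apart from copying, the step creates at most $2(d+\omega)$ items. By (P), each has no more final copies than any of the $p$ pebbles, hence at most $\Pi/p$. So the step accounts for at most $4y\Pi$ final items. There are at most $y$ such steps, and $\|H'\|\le5y^2\Pi$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be an untyped proof-net of size $x$, stratified with $S$ strata. For every stratified normalization and every $w\ge2$,
\[ w^{K_w}/x-1\ \le\ T(G)\ \le\ 3\,(wx)^{(3K_w+8)^S}. \]
The upper bound also holds for the size of every reduct.
\end{theorem}
\begin{proof}
The initial mass is at most $2x\le wx$. The upper bound follows from Lemma~\ref{mass} and Theorem~\ref{weight}.

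For the lower bound, assume $K_w\ge1$ and put a pebble in each box of $G$. Every box of a reduct contains a copy of one of them. By \eqref{super} and (P), the normal form contains at least $w^{K_w}$ such copies. We reach it in another way. For $d=0,1,\dots$, perform all steps at depth $d$ other than mergings, and then all mergings at depth $d$. The latter create no other redex at that depth, and deeper steps create none at all. No box is duplicated after it has gained pebbles, so each step adds at most $x$ pebbles. By uniqueness of the normal form, $x(T(G)+1)\ge w^{K_w}$.
\end{proof}

\begin{coro}\label{exact}
Consider any class of proof-nets with a bounded number of strata, and a stratified normalization of each. Then $T(G)$ is polynomial in $|G|$ if and only if $K_{|G|+1}$ is bounded. It is quasi-polynomial if and only if $K_2$ is polylogarithmic in $|G|$.
\end{coro}

\subsection{Dependence control and nesting bound the spindles}
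We now show that the criteria of~\cite{perrinel} bound even $K_2$. Let $G$ have $S$ strata and depth at most $\partial\ge1$. Suppose that $\succ_d$ and $\succ_n$ are acyclic, with chains of at most $D$ and $N$ boxes. A box of a reduct is \emph{fresh} if none of its ancestors has been fired. By Lemma~\ref{round}, the other boxes are dead at the start of each round. We write $A^0$ for the ancestor of $A$ in $G$. For fresh boxes, $\pi$ keeps the last component of a state, and the new potential depends only on the old one.

Follow one copy of a pebble between two moments of a round starting from $H$. Its \emph{stack} is the list of boxes around it. Give a variable to each box of the final stack, and compute terms for the earlier stacks backwards. A fired box gets $\sll(u)$, $\sr(u)$, $\sn(t,u)$, $\se$ or the term of the receiver, as in the definition of $\pi$. The other terms are unchanged. Each variable occurs exactly once in each stack. If the variable of $X$ occurs in the term of $A$, we say that $X$ \emph{comes from} $A$, and does so \emph{directly} if the variable is the leftmost leaf. The map $X\mapsto A$ is monotone for inclusion, and only the innermost box coming from $A$ can do so directly.

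\begin{lemma}\label{run}
Let $X$ come from $A$, both being intact at their respective moments. In the term of $A$, replace each $\sn(t_1,t_2)$ with $X$ in $t_2$ by $\spp(t_2)$. Evaluate this term, and those of the boxes around $A$, at a state $(X,Q,u)$. The resulting state of $A$ has a path to $(X,Q,u)$ in $H$, whose later states belong to the successive receivers. In particular, if $A$ and $X$ are fresh and $X$ does not come directly from $A$, then $A^0\succ_nX^0$.
\end{lemma}
\begin{proof}
The same recipe gives, at each moment, a state of the box from which $X$ comes. Each of these states is the image under $\pi$ of the next one, unless its box is merged. In that case it reaches this image by crossing the cut and jumping from an intact door. Apply Lemma~\ref{lift}. For the last claim, take $u=\se$ and lift the path to $G$.
\end{proof}

\begin{lemma}\label{depth}
At the start of each round, at most $\Delta=\partial^{N^{S-1}}$ fresh boxes are nested.
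\end{lemma}
\begin{proof}
We show that a round turns a bound $\delta$ into $\delta^N$. Follow a pebble to the end of the round. Let $A$ be a fresh intact box in its stack at some moment, and let $n(A)$ be the number of boxes in a longest $\succ_n$-chain from $A^0$. It suffices to show, by induction on $n(A)$, that at most $\delta^{n(A)-1}$ final fresh boxes come from $A$.

Let $X$ be the innermost one. If there is no merging on the way from $A$ to $X$, then nothing on that way was fired, and $X$ is the only one. Otherwise consider the last such merging. Only $X$ comes from its receiver. The other boxes to be counted come from at most $\delta-1$ fresh intact boxes $F$ around the receiver. These come from $A$, but not directly, so $n(F)<n(A)$ by Lemma~\ref{run}. The total is $1$ if $n(A)=1$, and otherwise at most $1+(\delta-1)\delta^{n(A)-2}$.
\end{proof}

\begin{theorem}\label{compare}
Under these hypotheses, $K_2<q^{\Delta+1}$, where $q=2\Delta(D+N)$.
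\end{theorem}
\begin{proof}
Suppose that $B_0\Rightarrow_2\dots\Rightarrow_2B_k$ in a round from $H$, with $k=q^{\Delta+1}$. Let $L_a$ list the fresh boxes of $H$ containing or equal to $B_a$, outermost first. Follow two copies of the pebble of $B_{a-1}$ into $B_a$, and replace the variables outside $L_a$ by $\se$. We get two \emph{patterns}, that is, tuples of terms indexed by $L_{a-1}$ with variables in $L_a$. The copies were separated by a duplication, so the patterns \emph{clash}: one has $\sll$ at a position where the other has $\sr$.

A pattern on an interval $[a,b]$ is any composite $\theta$ of these patterns by substitution. It defines a monotone map $f_\theta:L_b\to L_a$. The paths of Lemma~\ref{run} compose accordingly, with signature $\se$ for the boxes which are not fresh.

\emph{Choice of patterns.} Let $\rho[a,b]$ be the least size of the image of such an $f_\theta$. It lies between $0$ and $\Delta$, and cannot decrease when we pass to a subinterval. Divide $[0,k]$ into $q$ equal parts, move to a part with larger $\rho$ if there is one, and repeat. We reach an interval whose $q$ parts all have the same $\rho$ as the whole. Put $h=\Delta(D+N-2)+1$, so that $2h<q$, and call the first parts $J_0,\dots,J_{2h}$. On $J_i$, choose $\theta_i$ whose image $I_i$ has size $\rho$.

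For $i<h$, let $\eta_i=\theta_{2i}\theta_{2i+1}$, and let $\eta'_i$ be obtained by changing one factor of $\theta_{2i+1}$. They clash. Both send $I_{2i+2}$ into $I_{2i}$, and by minimality of $\rho$ both induce the increasing bijection between these sets.

Give the value $\se$ to the variables of $\eta_{h-1}$, and treat $i=h-1,\dots,0$ in turn. Evaluate $\eta_i$ and $\eta'_i$, and let $A$ be the outermost box where the values differ. Then $A\in I_{2i}$, since the other terms of $\theta_{2i}$ have no variable. Let $A'$ be the corresponding element of $I_{2i+2}$. If $A'$ does not come directly from $A$ in one of the two patterns, select that pattern and record an \emph{$n$-event}. Otherwise select either pattern and record a \emph{$d$-event}. The selected pattern supplies the values for the next stage.

\emph{Counting events.} For some $j$, at least $D+N-1$ events occur at the $j$-th element of $I_{2i}$. Lemma~\ref{run} gives one \emph{main path} through the $j$-th elements of $I_0,I_2,\dots,I_{2h}$, whose potentials are the selected values. Cut it at the start of each of these $n$-events. After (B) and lifting to $G$, each piece beginning with an event is a $\succ_n$-step. So there are at most $N-1$ such events.

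At a $d$-event, the main path goes from a state $(A,P,t)$ to a state of $A'$. The other pattern gives a path to the same state from some $(A,P,t')$. The potential is the same because $A$ is outermost. Also $t\ne t'$: they are obtained by plugging one signature into the leftmost leaf of two different trees. Neither path returns to a state of $A$, since the successive receivers stay intact longer and longer. So neither is a suffix of the other. Following them backwards, injectivity shows that they fork.

Lift these paths to $G$, and let $F_1,F_2,\dots$ be the boxes at which they fork. From its state at $F_l$, the main path reaches the start $(A^0,P^0,t)$ of the next $d$-event. By (B), a state of $F_l$ with the same potential reaches $(A^0,P^0,t')$. Both paths continue to distinct doors of $F_{l+1}$, and (B) lets them arrive with $[!_\se]$. So $F_l\succ_dF_{l+1}$. Likewise, the box where the first event starts is related to $F_1$. There are thus at most $D-1$ such events, a contradiction.
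\end{proof}

\section{Quantifier-free programs}\label{sec:prop}
A polynomial class may have unbounded $K_2$: take a chain of $\log n$ spindles and pad it to size $n$. We show that this cannot happen when the class consists of one quantifier-free program applied to all its inputs.

In this section nets are typed by quantifier-free formulae, $?N$ having premise $??A$ and conclusion $?A$. A binary word $z$ is encoded at the type
\[ \mathbf W_A=\oc(A\multimap A)\multimap\oc(A\multimap A)\multimap A\multimap A \]
by a net without boxes. It starts with one axiom and two weakenings. Each letter adds an axiom, a $\otimes$ with the previous axiom, a dereliction, and a contraction with one of the two $?$-conclusions. Three $\parr$ nodes finish the net. Thus three edges pass from each letter to the next. A \emph{program} $M$ is a net with holes of types $\mathbf W_A$, in any number and at any depth. The net $M[z]$ has $z$ in every hole.

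The \emph{rank} of a formula is its nesting depth of exponentials, and the rank of a box $B$ is that of $\sigma(B)$. Let $R$ be the greatest rank in $M$. Along a path without jumps, the trace is the address of an exponential subformula, whose rank never decreases. So $B\twoheadrightarrow C$ implies that $C$ has greater rank than $B$, and $R+1-\mathrm{rank}$ is a stratification of $M[z]$. We fix a stratified normalization for each $z$.

\begin{theorem}\label{propo}
Either $K_2$ is bounded on the nets $M[z]$, or there are words $z_1,z_2,z_3$ such that $K_2\ge k-O(1)$ on $M[z_1z_2^kz_3]$. Hence $T(M[z])$ is polynomial in $|z|$ if and only if $K_2$ is bounded.
\end{theorem}

The second sentence follows from the first and Theorem~\ref{main}. To prove the first, we describe spindles by labels on $G=M[z]$ itself, make the set of labels finite, and pump.

\subsection{The graph of a round}
Fix $r$, and let $H$ start the round for rank $r$. Its red boxes are those of rank $r$, the \emph{$r$-boxes}. Boxes of greater rank are dead, so every cut of $H$ is erasing or has rank at most $r$. Only residues of $r$-boxes are fired: by Lemma~\ref{round}(3), the first exception would have rank above $r$, and would be dead.

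Suppose that an $r$-box $B$ is cut against a $?$-node. A \emph{branch} of $B$ goes up from this cut with a counter, initially $1$. It picks a premise at $?C$, adds $1$ at $?N$, and subtracts $1$ at $?D$ and $?P$. It stops when the counter is $0$, or below an axiom or a weakening. Any other $r$-box $B$ has the single branch $\sigma(B)$.

The vertices of the multigraph $\Gamma$ are the $r$-boxes and $\top$. Each branch of $B$ gives an arc from $B$ to the innermost $r$-box around its last edge, or to $\top$ if there is none. By (O), $\Gamma$ is acyclic. Every path to $\top$ starting inside an $r$-box passes through it. For a box $A$, let $\bar A$ be the innermost vertex containing or equal to $A$.

\begin{lemma}\label{graph}
For every vertex $C$, $\nu(A,C)$ is the number of paths from $\bar A$ to $C$.
\end{lemma}
\begin{proof}
A cut created during the round either has rank below $r$, or joins a copy of an $r$-box $B$, wrapped in $j-1$ layers, to an edge which a branch of $B$ reaches with counter $j$. If this edge leaves an axiom, the axiom step yields no further cut, as $H$ has no linear redex. So the copies of $B$ climb its branches, one on each side of a contraction, and nothing else is fired.

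The $?$-nodes of a branch remain targets until they are consumed. So while a branch ending in $C$ is unfinished, $C$ is intact and the round goes on. Each arc $B\to C$ therefore delivers exactly one copy of the contents of $B$, and $\nu(A,C)=[\bar A=C]+\sum_{B\to C}\nu(A,B)$.
\end{proof}

\subsection{Experiments}
Let $\Dm_A$ be the syntax tree of $A$ read as a net, with nullary nodes for atoms, a dereliction for each $?$, and a box without auxiliary doors for each $!$. We obtain $\hat G$ from $G$ by replacing each weakening of conclusion $A$ by $\Dm_A$, and cutting each conclusion $A$ against $\Dm_{A^\perp}$. It is built by the rules for proof-nets, together with nullary nodes and juxtaposition.

Exponential formulae and boxes are \emph{high} if their rank exceeds $r$, and \emph{low} otherwise. A \emph{load} is a vector in $\mathbb N^{R+2}$, whose coordinates are \emph{colours}. Colours $1$ and $2$ will trace two paths of $\Gamma$. A formula and its dual have the same \emph{labels}.
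\begin{itemize}
\item An atom has one label. The labels of $A\otimes B$ are pairs.
\item A label of a low $!A$ is a load using only colours $1,2$. It is $0$ if the rank is below $r$.
\item A label of a high $!A$ is a finite multiset of \emph{elements} $(\lambda,\kappa,\alpha)$, where $\lambda$ is a load, $\kappa\in\{0,\dots,R\}$ is a \emph{credit}, and $\alpha$ is a label of $A$.
\end{itemize}
The \emph{total load} of a multiset is the sum of the loads of its elements. That of a low label is the label itself. Formulae of rank below $r$ have a single label.

\begin{definition}
An \emph{experiment} of $\hat G$ is a finite tree of \emph{places}. The root stands for the top level. The children of a place are \emph{instances} of the boxes in its location, exactly one for each low box. A place labels the edges of its location, and may hold coloured \emph{sources}. The rules are as follows.
\begin{itemize}
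\item Axioms and cuts equate labels, $\otimes$ and $\parr$ pair them, and $?C$ adds them.
\item A high $?D$ with premise $\alpha$ has a conclusion $[(\lambda,\kappa,\alpha)]$. A low one has any conclusion.
\item A $?N$ whose conclusion has rank at least $r$ has premise $[(\lambda_i,0,m_i)]_i$ and conclusion $\sum_im_i$, where $\lambda_i$ is the total load of $m_i$. For any other $?N$, both labels are $0$.
\item At each auxiliary door, each instance \emph{takes} an element or a load, as at a $?D$. The conclusion of the door is the sum over the instances.
\item The load $\lambda(F)$ of an instance $F$ is the sum of the loads it takes and of the sources in $F$ and its descendants. A high box has principal label $[(\lambda(F),\kappa(F),\beta_F)]_F$, where $\beta_F$ labels the premise in $F$. An $r$-box has the restriction of $\lambda(F)$ to colours $1,2$.
\end{itemize}
We require at most one source of each colour, and no source of colour $1$ or $2$ in a box of some $\Dm_A$. A \emph{split} is an occurrence of a $?C$, $?N$ or $?P$ with conclusion of rank $r$, at which colours $1$ and $2$ lie in different summands.
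\end{definition}

\begin{lemma}\label{loads}
Every multiset or low label occurring within a label of an experiment has total load at most $1$ in each colour. This remains true if each $\lambda(F)$ is only required to be at most the prescribed sum.
\end{lemma}
\begin{proof}
Fix a colour. We attach a pair $(a,b)\in\mathbb N^2$ to each label of $A$, and swap it for $A^\perp$. Its \emph{span} is $a+b$. The \emph{product} of pairs $(a_i,b_i)$ has $a=\sum a_i$ and span $\max(a,\max_i(a_i+b_i))$. It is associative. An atom has $(0,0)$, a low $!A$ has $(\lambda,0)$, and a tensor has the product. A high $!A$ has the product of the pairs $(\max(\lambda_i,a_i),b_i)$, where $(a_i,b_i)$ belongs to the label in the $i$-th element. The span of a label bounds every total load within it.

Consider a subnet with $n$ sources, whose conclusions have pairs $(a_i,b_i)$. We show by induction that all its spans are at most $t=n+\sum b_i$. For $\hat G$ we have $t\le1$.

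Axioms, nullary nodes, juxtaposition and added sources are clear. A $\parr$ or $?C$ keeps $t$, and the new span is an old span or $b_1+b_2$. A $?N$ keeps the pair. A $?D$ raises $t$ and the span by the same amount. A cut of span $s$ gives $t=t_1+t_2-s\ge\max(t_1,t_2)$. For a tensor of spans $s_1,s_2$ we have $b\ge b_1-a_2$, so $t\ge t_1+t_2-s_2\ge t_1$, and likewise $t\ge t_2$. Also $t-(a+b)=(t_1-s_1)+(t_2-s_2)\ge0$.

For a box, treat the auxiliary doors of each instance $F$ as derelictions, obtaining a bound $t_F$. If $\beta_F$ has the pair $(a,b)$, then $\lambda(F)\le t_F-b$. So we may raise $a$ to $\max(\lambda(F),a)$. We then combine the instances as for $\otimes$ and $?C$.
\end{proof}

\begin{lemma}\label{splits}
The greatest number of splits in an experiment of $\hat G$ differs by at most $1$ from the greatest length of a $\Rightarrow_2$-chain in the round for rank $r$.
\end{lemma}
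\begin{proof}
We may erase all credits and all colours other than $1,2$.

\emph{From $\hat G$ to $\hat H$ and back.} The steps before $H$ are linear or fire high boxes. An opening identifies the only instance with its parent. A duplication partitions the instances. A digging groups them into instances of the layer. A merging identifies each instance with the instance of the receiver which takes its element. The rules on loads are preserved in each case. These operations can be reversed, provided that no source lies directly in the new layer. This holds if the sources accompany an axiom.

The number of splits is unchanged. Indeed, by Lemma~\ref{loads} each colour occurs at most once on an auxiliary door of the fired box. So if the two colours separate there, they separate at exactly one of the nodes replacing that door, and conversely.

\emph{Experiments of $\hat H$.} Going down from an edge of $H$, we reach a non-erasing cut of rank at most $r$, or a cut against some $\Dm_A$. The latter accepts exactly the labels with singletons at the high occurrences of $!$ and no load at the occurrences of $?$. A high $!$-subformula persists along the descent, so it meets some $\Dm_A$. Hence every box of $H$ has one instance, all multisets on axioms are singletons, and there is exactly one labelling up to loads.

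Moreover, a load at an occurrence of $?$ must come from a cut of rank $r$. By Lemma~\ref{loads}, a colour on an $r$-box goes up exactly one of its branches, and the rules allow any branch. An $r$-box carries a colour if and only if it contains the source or a branch of that colour crosses one of its doors. Recall that paths from inside an $r$-box pass through it. By induction along $\Gamma$, each colour therefore occupies one path from the innermost vertex around its source to $\top$. Every such path can be obtained.

The branches of $B$ contain a split exactly when both paths leave $B$ by different arcs. The split is then the last node with conclusion of rank $r$ common to the two branches. So splits count the divergences of the two paths.

By Lemma~\ref{graph}, $k$ divergences give a chain of length $k-1$. Conversely, let $B_0\Rightarrow_2\dots\Rightarrow_2B_k$. For $i<k$ the pebble of $B_i$ is copied, so $\bar B_i\ne\top$. By \eqref{super} and Lemma~\ref{graph}, there are two paths from $\bar B_{i-1}$ to $\bar B_i$. With both sources at an axiom in $B_0$, we obtain at least $k-1$ splits.
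\end{proof}

\subsection{Credits}
A high instance is \emph{repeatable} if its load is $0$. We will forget how many times such instances occur, and might lose their splits. Credits let us count splits elsewhere.

Cut the tree of places between each repeatable instance and its parent, and call the pieces \emph{regions}. The \emph{balance} of a region is its number of splits, plus the credits at its derelictions and those taken by its instances, minus the credits $\kappa(F)$ of its instances. An experiment is \emph{solvent} if all balances are nonnegative. Its \emph{value} is the balance of the root region.

Fix at each node a matching of the elements which its rule identifies. An element, possibly nested in a larger label, then follows a \emph{thread} from a producer to a consumer. The \emph{producer} is an instance or a $?N$ node. In the second case the element $(\lambda_i,0,m_i)$ is a \emph{group}, whose \emph{members} are the elements of $m_i$, if any. The \emph{consumer} is the place of a dereliction, or the instance which takes the element. Every credit issued is thus received once, and the balances add up to the number of splits. So a solvent experiment has at least as many splits as its value.

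An instance $F$ \emph{uses} $F'$ if it takes the element of $F'$, or a group having that element as a member, hereditarily. The consumer of $F'$ is the consumer of its element.

\begin{lemma}\label{marker}
A source of an unused colour other than $1,2$ can be added at any place $p$, changing only loads. Let $V$ be a high instance, and consider the walks to $V$ whose moves go from an instance to its parent, or from an instance of rank at least that of $V$ to its consumer. If such a walk starts at $p$, then $V$ gets the new colour. No such walk starts at the consumer of $V$.
\end{lemma}
\begin{proof}
Give load $1$ in the new colour to the high instances containing $p$ and to those which use them, transitively. Propagate these loads along threads and to groups. Every $\lambda(F)$ is at most the prescribed sum. If one were smaller, we could raise it to $2$, contrary to Lemma~\ref{loads}. So we have an experiment.

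Let $\mathcal U$ consist of $V$ and the instances it uses transitively. Let $Z$ consist of these and their descendants. A source in $Z$ loads $V$. We claim that if $F$ has rank at least that of $V$ and its consumer is in $Z$, then $F$ is used by a member of $\mathcal U$ or its parent is in $Z$.

Follow the thread of $F$ backwards. It can leave $Z$ only through a door of some $C\in\mathcal U$. At an auxiliary door, it is an element taken by $C$ or is nested in one, and it accompanies that element to its producer. If this is a $?N$, we continue with a member of the group. In the end, either $C$ uses $F$, or the thread enters an instance used by $C$. At a principal door we have $C\ne V$, by rank. The thread then accompanies the element of $C$ into a member of $\mathcal U$ which uses $C$. So either $F$ is used by a member of $\mathcal U$, or the thread keeps returning to $Z$ and starts there. This proves the claim.

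Consequently, every walk as in the statement lies in $Z$. Finally, suppose that the consumer of $V$ is in $Z$. By the claim for $F=V$, a source in $V$ would give $V$ a load of at least $2$, contrary to Lemma~\ref{loads}.
\end{proof}

\begin{lemma}\label{credits}
If $\hat G$ has an experiment with $k\ge1$ splits, it has a solvent one of value at least $g(k)$, where $g$ depends only on $R$ and tends to infinity.
\end{lemma}
\begin{proof}
Erase the credits and the colours other than $1,2$. For $r<j\le R+1$, let $\mathcal T_j$ link each instance of rank at least $j$ to its consumer, and each other instance to its parent. This is a tree: on a cycle, apply Lemma~\ref{marker} to an instance of least rank among those linked to their consumer.

We place \emph{coins} so that, at stage $j$, two properties hold. Each region has balance at least its number of coins. On the $\mathcal T_j$-path from a coin to the root, no instance of rank below $j$ is repeatable. For $j=r+1$, take one coin per split.

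Suppose that there are $k_j$ coins at stage $j\le R$. Descend $\mathcal T_j$ from the root, always into a subtree with the most coins, and stop at a place $p$ with no coin strictly below. For each place $q$ on this route, let $d_q$ count its own coins and its other subtrees which contain a coin. Then $k_j\le\prod_q(d_q+1)\le2^{\sum_qd_q}$.

Move one coin from each of these other subtrees up to the route, and discard the remaining coins off the route. A move to a parent stays in the same region. For a move from $F$ to its consumer, add $1$ to $\kappa(F)$. Each credit grows by at most $1$, and $\sum_q d_q\ge\max(1,\log_2k_j)$ coins remain.

Now add a source of a new colour at $p$. This only merges regions. Let $V$ be a high instance of rank at most $j$ on the $\mathcal T_{j+1}$-path of a coin. Walk from $p$ to the coin in $\mathcal T_j$, and then to $V$. By Lemma~\ref{marker}, $V$ is no longer repeatable. So we have reached stage $j+1$. At stage $R+1$, all coins lie in the root region.
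\end{proof}

\subsection{Pumping}
Let $\approx$ be the least congruence on labels such that $[a,a]+m\approx[a]+m$ for every element $a$ of load $0$. For each formula, the labels permitted by Lemma~\ref{loads} form finitely many classes. An \emph{abstract experiment} is defined like an experiment, except that the two ends of an edge may carry different labels of the same class.

\begin{lemma}\label{realize}
If $\hat G$ has a solvent abstract experiment, it has a solvent experiment of the same value.
\end{lemma}
\begin{proof}
For each label $\alpha$ of $A$, we define an upward closed family $\Rl(A,\alpha)$ of sets of labels of $A$. For a positive atom or a low $!A$, it is generated by $\{\alpha\}$. For a tensor, it is generated by the products of members of the two families. For a high $!A$ and $[(\lambda_i,\kappa_i,\alpha_i)]_i$, it is generated by the sets $\langle X_i\rangle_i$ with $X_i\in\Rl(A,\alpha_i)$. A multiset in $\langle X_i\rangle_i$ is formed by choosing from $\{(\lambda_i,\kappa_i)\}\times X_i$ exactly one element if $\lambda_i\ne0$, and any number of elements otherwise.

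For the duals, $\Rl(A^\perp,\alpha)$ consists of the sets which meet every member of $\Rl(A,\alpha)$. The same relation holds with the two families exchanged, since a set containing no member of $\Rl(A,\alpha)$ has its complement in $\Rl(A^\perp,\alpha)$. The families depend only on the class of $\alpha$.

Take an abstract experiment of a subnet with conclusions $A_i$ labelled $\alpha_i$, whose balances are nonnegative outside the root region. Take $Y_i\in\Rl(A_i^\perp,\alpha_i)$. We show by induction that some experiment has its conclusions in the $Y_i$, the same value, sources in the same locations, and nonnegative balances outside the root region. Equivalently, when all $Y_i$ but one are fixed, the labels attainable on the remaining conclusion form a member of $\Rl(A_i,\alpha_i)$.

For axioms and cuts, we use that members of dual families meet. For $\otimes$, the attainable set contains a product. For $\parr$, the given set contains one. Nullary nodes and juxtaposition are immediate. On low formulae we use singletons, so that labels and splits are unchanged. For a high $?C$, a generator for $m_1+m_2$ is the set of sums from a generator for $m_1$ and one for $m_2$. For $?D$, we use the set inside the generator. For $?N$, given $\langle X_{ij}\rangle_{ij}$, we use $\langle\langle X_{ij}\rangle_j\rangle_i$ on the premise. If the conclusion has rank $r$, we use $\langle\{m_i\}\rangle_i$.

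For a box, choose a generator $\langle X_{Fj}\rangle_F$ in the set given for each high auxiliary door $j$. By induction, the labels attainable on the principal premise of each instance $F$ form a member $X_F$ of its family. For a low box this suffices. For a high box, every multiset in $\langle X_F\rangle_F$ is attained by using one corresponding instance per element. Instances of nonzero load are used exactly once. The others contain no source, take no load and head their own regions. So the labels of the auxiliary doors lie in the given sets, and the sources and the value are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{propo}]
Suppose that $K_2$ is unbounded. By Lemmas~\ref{splits} and~\ref{credits}, for some $r$ the nets $\widehat{M[z]}$ have solvent experiments of arbitrarily large value. Whenever two repeatable instances of a box have the same parent, and produce and take equivalent elements, delete one of them. This leaves a solvent abstract experiment of the same value. The boxes and their doors do not depend on $z$. So by Lemma~\ref{loads}, the number of places is now bounded independently of $z$.

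Each letter of $z$ contributes to each balance a bounded nonnegative amount, through its derelictions and contractions. The rest of the net contributes a bounded amount. So arbitrarily many letters contribute positively to the value. Between consecutive letters, record the classes on the three connecting edges, in every hole and every place. There are boundedly many records. Hence for a suitable $z=z_1z_2z_3$, the factor $z_2$ lies between equal records and contributes positively.

Repeating $z_2$ with its labels $k\ge1$ times gives a solvent abstract experiment of value at least $k-1$. By Lemma~\ref{realize}, there is an experiment with at least $k-1$ splits. By Lemma~\ref{splits}, $K_2\ge k-2$ on $M[z_1z_2^kz_3]$.
\end{proof}

\section{Conclusion and further work}
Once the number of strata is bounded, chains of spindles are the only cause of superpolynomial reductions. Dependence control, nesting and bounded depth together are one way of excluding them.

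Stratification remains a hypothesis, although Lemmas~\ref{count} and~\ref{mass} use it only through Lemma~\ref{round}(2). Any other way of producing few rounds with that property would give the same bounds. We have not optimized the exponent of Theorem~\ref{main} or the function of Theorem~\ref{compare}. Finally, our criterion is semantic, like those of~\cite{perrinel}. It would be useful to derive from it a polymorphic type system in which one index replaces the dependence and nesting indices of Perrinel's system $SDNLL$.

\end{document}
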